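\documentclass[twoside,leqno,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}{\indent\sc Corollary}
\newtheorem{proposition}{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}{\indent\sc Remark}
\newtheorem{example}{\indent\sc Example}
\newtheorem{notation}{\indent\sc Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Linear Forms in Polylogarithms at Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

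\begin{abstract}
Let $\Phi_s(x,z)=\sum_{k\ge0}z^{k+1}/(k+x+1)^s$ be the Lerch function with a rational shift $x\in[0,1)$. David, Hirata-Kohno and Kawashima proved that $1$ and the $rm$ values $\Phi_s(x,\alpha_i/\beta)$ $(1\le s\le r,\ 1\le i\le m)$ are linearly independent over a number field once $\log|\beta|$ exceeds a height term plus a constant of size $r^2m$. We improve the dependence on the number $m$ of points. For arbitrary points the constant becomes $O(r^2+rm\log 2r)$. For the $m$-th roots of unity it becomes $O\bigl(r^2+r^{3/2}\sqrt{m\log 2rm}\,\bigr)$, which is \emph{sublinear in the number of values}. For instance, if $c\neq0$ is a rational sequence of period $m$, then $\sum_{k\ge1}c(k)k^{-r}B^{-k}$ is irrational for every integer $B$ with $\log|B|\gg_r\sqrt{m\log 2m}$. An example shows that the height term must grow linearly with $m$ in general.
\end{abstract}
Mathematics Subject Classification (2020): 11J72 (primary); 11J82, 11J61, 41A21 (secondary).

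\section{Introduction}

This article is concerned with the following question. How close to the origin must $m$ algebraic points be, when $m$ is large, for one to prove that the values at these points of the Lerch functions
$$\Phi_s(x,z)=\sum_{k=0}^{\infty}\frac{z^{k+1}}{(k+x+1)^s}\qquad(1\le s\le r)$$
are linearly independent? The polylogarithms are the case $\Li_s(z)=\Phi_s(0,z)$. For $r=1$, Baker's theorem \cite{Ba} reduces the question to multiplicative independence, so the interest lies in $r\ge2$.

For one point, E.~M.~Niki\v{s}in \cite{N} and M.~Hata \cite{Ha} proved that $1,\Li_1(1/B),\dots,\Li_r(1/B)$ are linearly independent over $\Q$ for large integers $B$. Hata's threshold for $\log|B|$ is about $r^2$. G.~Rhin and P.~Toffin \cite{RT} treated logarithms at several points. The general criterion, for $m$ points $\alpha_i/\beta$ and any place of any number field, is due to S.~David, N.~Hirata-Kohno and M.~Kawashima \cite{DHK1,DHK}. Its threshold is a height term plus a constant larger than $r^2m$. Their construction was extended to several shifts and to periodic coefficients in \cite{DHK3}, and to multiple polylogarithms by Kawashima \cite{Ka}.

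Other works go in different directions. The theorems on $G$-functions of E.~Bombieri \cite{Bo}, D.~V.~and G.~V.~Chudnovsky \cite{CC} and Y.~Andr\'e \cite{An} allow weaker conditions on the height of $\beta$, but their constants grow quickly with the number of functions (see M.~Orr \cite{Orr} for explicit versions). L.~Mistiaen \cite{Mi} bounds from below the dimension of the span of polylogarithms with periodic coefficients as the weight grows. The recent results of \cite{CDT,Fa,TZ} concern a few numbers of small weight. As far as we know, every earlier criterion for $r\ge2$ has a threshold at least linear in $m$.

\medskip

We show that this linear growth can be broken. For the $m$-th roots of unity and fixed $r$, we obtain a threshold of order $\sqrt{m\log m}$. Equivalently, the number of linearly independent values reached for a given integer $\beta=B$ rises from order $\log B$ to order $(\log B)^2/\log\log B$. For arbitrary points we replace $r^2m$ by $O(r^2+rm\log 2r)$, and we can treat all the shifts with a given denominator simultaneously.

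The term $r^2m$ has a simple origin. To approximate all the $rm$ functions to order $n$, one needs polynomials of degree $rmn$, and these bring the denominator $\mathrm{lcm}(1,\dots,rmn)^r$. We start instead from a supposed relation, and we approximate only the $r$ functions obtained from it by differentiation. As in \cite{CC}, we use non-explicit Pad\'e approximants of the second kind and differentiate them many times. The price is that each monomial in the Pad\'e denominator costs the least common multiple of $n$ terms of an arithmetic progression.

The new ingredient is to make this denominator \emph{lacunary}. If the set of points is stable under the $q$-th roots of unity, we allow only exponents lying in a few residue classes modulo $q$. Such polynomials form a module over $K[z^q]$ which is stable under $z\,d/dz$. This suffices for a multiplicity estimate in the spirit of Shidlovskii's lemma \cite{Sh}. We conclude with a determinant in the manner of M.~Laurent \cite{La}, whose denominator we estimate as a whole, as is done in other settings in \cite{CDT,Fa}. The only deep result used is the prime number theorem.

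\section{Notations and Main results}

Let $K$ be a number field. We normalize its absolute values as in \cite{DHK}: if $v$ lies above the place $p\le\infty$ of $\Q$, then $|\cdot|_v$ restricts to $|\cdot|_p^{[K_v:\Q_p]/[K:\Q]}$. The product formula holds. Put $\varepsilon_v=[K_v:\R]/[K:\Q]$ for archimedean $v$, so that $\sum_{v\mid\infty}\varepsilon_v=1$. For a non-zero vector $\boldsymbol{u}$ over $K$ we write $\|\boldsymbol{u}\|_v=\max_i|u_i|_v$ and $\h(\boldsymbol{u})=\sum_v\log\|\boldsymbol{u}\|_v\ge0$.

Let $r,m$ be positive integers and let $x=a/b\in\Q\cap[0,1)$ be in lowest terms. Put
$$\mu(x)=b\prod_{p\mid b}p^{1/(p-1)},\qquad \kappa=1+\log\mu(x).$$
Thus $\kappa=1$ for the polylogarithms.

Let $\ba=(\alpha_1,\dots,\alpha_m)$ consist of pairwise distinct elements of $K^\times$. Let $q$ be a positive integer such that
\begin{equation}\label{period}
\Pi(z):=\prod_{i=1}^m(z-\alpha_i)\in K[z^q],
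\end{equation}
and put $\nu=m/q$. One may always take $q=1$. For the $m$-th roots of unity one may take $q=m$.

Let $\beta\in K^\times$. A non-empty finite set $S$ of places is \emph{admissible} for $\beta$ if $\|\ba\|_v<|\beta|_v$ for all $v\in S$. We then put
$$\Lambda=\sum_{v\in S}\log\frac{|\beta|_v}{\|\ba\|_v},\qquad \eta=\h(\ba,\beta)-\Lambda\ \ge\ \h(\ba).$$
We call the $rm+1$ numbers $1,\Phi_s(x,\alpha_i/\beta)$ \emph{$S$-independent} if no non-trivial linear relation between them with coefficients in $K$ holds in $K_v$ for all $v\in S$. For $S=\{v_0\}$ this is linear independence over $K$ in $K_{v_0}$. In that case the hypothesis of \cite[Theorem 1]{DHK} reads
\begin{equation}\label{old}
\Lambda>rm\,\eta+br^2m+rm\log2+r\log\mu(x)+r\log(rm+1)+r^2m\log\Bigl(1+\frac1{rm}\Bigr).
\end{equation}

Our main result is the following. It will be deduced from the quantitative Theorem~\ref{precise} of Section~\ref{est}.

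\begin{theorem}\label{main}
Let $S$ be admissible for $\beta$. Assume that, for some real number $y$ with $r\le y\le rm$,
$$\Lambda>3y\,\eta+4rm\,\h(\ba)+r\kappa\left(6y+\Bigl(\frac{2rm}{y}+\frac{3m}{q}\Bigr)\log(30y)\right).$$
Then the $rm+1$ numbers $1$ and $\Phi_s(x,\alpha_i/\beta)$ $(1\le s\le r,\ 1\le i\le m)$ are $S$-independent.
\end{theorem}

\begin{remark}\label{arbitrary}
For arbitrary points, the choice $q=1$, $y=r$ gives the condition
$$\Lambda>3r\,\eta+4rm\,\h(\ba)+\kappa\bigl(6r^2+5rm\log(30r)\bigr).$$
\end{remark}

Let $\zeta_q$ be a primitive $q$-th root of unity and put
$$C(r,q)=6r^2+16\,r^{3/2}\sqrt{q\log(30rq)}.$$

\begin{corollary}\label{cyclo}
Let $r,q$ be positive integers.
\begin{itemize}
\item[$(i)$] Let $p$ be a prime with only one place of $\Q(\zeta_q)$ above it, and let $k$ be an integer with $k\log p>C(r,q)$. Then the $rq+1$ $p$-adic numbers $1$ and $\Li_s(\zeta p^k)$ $(\zeta^q=1,\ 1\le s\le r)$ are linearly independent over $\Q(\zeta_q)$.
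\item[$(ii)$] Let $c_1,\dots,c_r:\Z\to\Q$ be periodic modulo $q$ and not all zero. Then
\begin{equation}\label{series}
\sum_{k=1}^{\infty}\Bigl(\frac{c_1(k)}{k}+\cdots+\frac{c_r(k)}{k^r}\Bigr)\frac1{B^k}
\end{equation}
is irrational for every integer $B$ with $\log|B|>C(r,q)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $K=\Q(\zeta_q)$, $x=0$, $m=q$, and let $\ba$ consist of the $q$-th roots of unity. Then $\h(\ba)=0$. In case $(i)$ take $\beta=p^{-k}$ and let $S$ be the place above $p$. In case $(ii)$ take $\beta=B$ and let $S$ be the set of archimedean places. In both cases $\eta=0$, and $\Lambda$ equals $k\log p$ or $\log|B|$.

Put $l=\log(30rq)$, $w=\sqrt{rql}$ and $y=\min(rq,r+w)$. Then $\log(30y)\le l$, and $l\le2w$ because $l\le4rq$. Also $rql/y\le\max(l,w)\le2w$. So the right hand side in Theorem~\ref{main} is at most $r(6r+6w+4w+6w)=C(r,q)$. This proves $(i)$.

For $(ii)$, write $c_s(k)=\sum_{\zeta}\lambda_{\zeta,s}\zeta^k$ with $\lambda_{\zeta,s}\in K$ not all zero. At every archimedean place, $\sum_{\zeta,s}\lambda_{\zeta,s}\Li_s(\zeta/B)$ equals the real number \eqref{series}. If this number were rational, $S$-independence would fail.
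\end{proof}

Any set of points acquires the symmetry \eqref{period} after extraction of $q$-th roots. This gives a criterion for arbitrary points and all the shifts with denominator $q$.

\begin{corollary}\label{shifts}
Let $S$ be admissible for $\beta$, and let $q$ be any positive integer $($we do not assume \eqref{period}$)$. Assume that, for some $y$ with $r\le y\le rqm$,
$$\Lambda>3y\,\eta+4rqm\,\h(\ba)+rq\left(6y+\Bigl(\frac{2rqm}{y}+3m\Bigr)\log(30y)\right).$$
Then the $rqm+1$ numbers $1$ and $\Phi_s(j/q,\alpha_i/\beta)$ $(0\le j<q,\ 1\le s\le r,\ 1\le i\le m)$ are $S$-independent. In particular, $1$ and the $rq$ numbers $\Phi_s(j/q,1/B)$ are linearly independent over $\Q$ for every integer $B$ with $\log|B|>q\,C(r,q)$.
\end{corollary}

\begin{proof}
Let $\ba'$ consist of the $qm$ $q$-th roots of the $\alpha_i$, and let $\beta'$ be a $q$-th root of $\beta$. Let $S'$ be the set of places of $K(\ba',\beta')$ above $S$. The quantities $\Lambda,\eta,\h(\ba)$ are divided by $q$ on passing to these data. By Theorem~\ref{main}, the numbers $1,\Li_s(\alpha'_i/\beta')$ are $S'$-independent. For $0<|w|_v<1$ we have
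$$\Phi_s(j/q,w^q)=q^{s-1}w^{-j}\sum_{\zeta^q=1}\zeta^{-j}\Li_s(\zeta w)-\begin{cases}(q/j)^s&\text{if }0<j<q,\\0&\text{if }j=0.\end{cases}$$
So the two families are related by an invertible linear substitution which is the same at every place of $S'$. The last assertion follows with the choice of $y$ made in the previous proof.
\end{proof}

One expects the threshold in Corollary~\ref{cyclo} to be independent of $q$. We do not prove this. We do show that, for given coefficients, a threshold independent of $q$ admits few exceptions.

\begin{corollary}\label{few}
Let $c_1,\dots,c_r$ be as in Corollary~$\ref{cyclo}$ $(ii)$ and let $X\ge200r^2$. The number of integers $B\ge\exp X$ for which \eqref{series} is rational is at most
$$300\,r^3q\,\frac{\log X}{X^2}.$$
\end{corollary}

The paper is organized as follows. Section~\ref{pade} introduces the spaces of lacunary approximants. Section~\ref{nonzero} proves the multiplicity estimate, Proposition~\ref{zero}, and deduces that a certain determinant does not vanish. In Section~\ref{est} we bound this determinant at every place, prove Theorem~\ref{main} and Corollary~\ref{few}, and compare with \cite{DHK}. Section~\ref{ex} contains examples.

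\section{Pad\'e approximants with lacunary denominators}\label{pade}

We fix elements $\lambda_{i,s}\in K$ $(1\le i\le m,\ 1\le s\le r)$, not all zero. For $0\le j\le r$ define a $K$-linear form $\varphi_j$ on $K[t]$ and a series $f_j$ by
$$\varphi_j(t^k)=\sum_{i=1}^m\sum_{s=j+1}^r\frac{\lambda_{i,s}\,\alpha_i^{k+1}}{(k+x+1)^{s-j}},\qquad f_j(z)=\sum_{k=0}^\infty\frac{\varphi_j(t^k)}{z^{k+1}}.$$
Then $f_0(z)=\sum_{i,s}\lambda_{i,s}\Phi_s(x,\alpha_i/z)$ and $f_r=0$. Put $\theta=z\,d/dz$. Comparing coefficients, we find
\begin{equation}\label{ode}
(x-\theta)f_j=f_{j+1}+\rho_j,\qquad \rho_j(z):=\sum_{i=1}^m\frac{\lambda_{i,j+1}\,\alpha_i}{z-\alpha_i}\qquad(0\le j<r).
\end{equation}
For $Q\in K[z]$ we split $Qf_j=P_j(Q)+R_j(Q)$ into its polynomial part and its remainder. In the formalism of \cite{DHK},
\begin{equation}\label{PR}
P_j(Q)=\varphi_j\Bigl(\frac{Q(z)-Q(t)}{z-t}\Bigr),\qquad R_j(Q)=\sum_{k=0}^\infty\frac{\varphi_j(t^kQ(t))}{z^{k+1}}.
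\end{equation}

\begin{notation}
$(i)$ Put $u(Q)=(Q,P_0(Q),\dots,P_{r-1}(Q))\in K[z]^{r+1}$.

$(ii)$ Define an operator $\nabla$ on $K(z)^{r+1}$, with the convention $P_r=0$, by
$$\nabla\bigl(Q,(P_j)_{0\le j<r}\bigr)=\Bigl(\theta Q,\ \bigl((\theta-x)P_j+P_{j+1}+\rho_jQ\bigr)_{0\le j<r}\Bigr).$$
It satisfies $\nabla(Gu)=(\theta G)u+G\nabla u$ for $G\in K(z)$, and $\Pi\nabla$ preserves $K[z]^{r+1}$.
\end{notation}

\begin{lemma}\label{deriv}
If $\Pi$ divides $Q$, then $u(\theta Q)=\nabla u(Q)$, and $R_j(\theta Q)=(\theta-x)R_j(Q)+R_{j+1}(Q)$ for $0\le j<r$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $(\theta Q)f_j=(\theta-x)(Qf_j)+Qf_{j+1}+\rho_jQ$. Here $\rho_jQ$ is a polynomial. It remains to separate the polynomial parts from the remainders.
\end{proof}

Fix an integer $L$ with $1\le L\le q$. Let $e_1<e_2<\cdots$ be the non-negative integers whose residue modulo $q$ lies in $\{0,1,\dots,L-1\}$. Then
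\begin{equation}\label{expo}
e_{N+L}=e_N+q,\qquad e_N\le qN/L.
\end{equation}
Let $\cP_N$ be the $K$-span of $z^{e_1},\dots,z^{e_N}$, with $\cP_N=0$ for $N\le0$. Multiplication by a non-zero $G\in K[z^q]$ preserves the residue classes of the exponents. Hence, if $\deg G=qk$ and $Q\in K[z]$,
\begin{equation}\label{mult}
GQ\in\cP_N\iff Q\in\cP_{N-Lk}.
\end{equation}

Fix a positive integer $n$. For integers $N,T\ge0$, our space of Pad\'e denominators is
$$\cK(N,T)=\bigl\{Q\in\cP_N\ :\ \Pi^T\mid Q,\quad\varphi_j(t^kQ(t))=0\ \text{ for }0\le j<r,\ 0\le k<n\bigr\}.$$
The last conditions say that $R_j(Q)=O(z^{-n-1})$ for all $j$.

\begin{lemma}\label{spaces}
\begin{itemize}
\item[$(i)$] For $T\ge1$ we have $\theta\,\cK(N,T)\subset\cK(N,T-1)$ and $\dim\cK(N,T-1)\le\dim\cK(N,T)+m$.
\item[$(ii)$] Let $G\in K[z^q]$ be coprime to $\Pi$. If $Q\in\cK(N,T)$ and $G$ divides every coordinate of $u(Q)$, then $Q/G\in\cK(N,T)$ and $u(Q/G)=u(Q)/G$.
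\item[$(iii)$] For all integers $T\ge0$ and $d\ge1$ there is an $N\le L\nu T+rn+d$ with $\dim\cK(N,T)=d$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The operator $\theta$ preserves $\cP_N$ and lowers the multiplicity at $\alpha_i$ by at most one. By Lemma~\ref{deriv} it preserves the conditions on the remainders. Moreover $\cK(N,T)$ is cut out in $\cK(N,T-1)$ by $m$ linear conditions.

$(ii)$ The polynomial $Q/G$ lies in $\cP_N$ by \eqref{mult}, and $\Pi^T$ divides it. In $(Q/G)f_j=P_j(Q)/G+R_j(Q)/G$, the first term is a polynomial and the second is $O(z^{-n-1})$.

$(iii)$ The dimension is $0$ for $N=0$, and it grows by at most one when $N$ does. By \eqref{mult} it is at least $N-L\nu T-rn$.
\end{proof}

\section{A non-vanishing determinant}\label{nonzero}

In view of Corollary~\ref{few}, we treat several values of $\beta$ at once. Let $\beta_1,\dots,\beta_g\in K^\times$ have pairwise distinct $q$-th powers and satisfy $\Pi(\beta_\gamma)\neq0$. Let $\lambda^{(1)},\dots,\lambda^{(g)}\in K$ be arbitrary. Define linear forms on $K[z]$ by
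$$\ell_\gamma(Q)=\lambda^{(\gamma)}Q(\beta_\gamma)+P_0(Q)(\beta_\gamma)\qquad(1\le\gamma\le g).$$
Put $M=q(r+1)$, which is the rank of $K[z]^{r+1}$ over $K[z^q]$. The main point of this section is the following proposition.

\begin{proposition}\label{zero}
Let $T\ge M$. Suppose that some non-zero $Q\in\cK(N,T)$ satisfies $\ell_\gamma(\theta^jQ)=0$ for $1\le\gamma\le g$ and $0\le j<T$. Then
$$\dim\cK(N,T)>gT-(g+m)M.$$
\end{proposition}

We first interpret the hypothesis as the vanishing of a power series to high order. We then divide repeatedly by $z^q-\beta_\gamma^q$, each division producing a new approximant.

\subsection{First step}

\begin{lemma}\label{horizontal}
For each $\gamma$ there is an injective $K(z)$-linear map $\Psi_\gamma:K(z)^{r+1}\to K((z-\beta_\gamma))$ which sends $K[z]^{r+1}$ into $K[[z-\beta_\gamma]]$ and satisfies
$$\theta\circ\Psi_\gamma=\Psi_\gamma\circ\nabla,\qquad \Psi_\gamma(u(Q))(\beta_\gamma)=\ell_\gamma(Q)\quad(Q\in K[z]).$$
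\end{lemma}

\begin{proof}
Write $\beta=\beta_\gamma$. In $K[[z-\beta]]$ put $Y_j=(z/\beta)^{-x}\log^j(z/\beta)/j!$, so that $Y_0(\beta)=1$ and $Y_j(\beta)=0$ for $j\ge1$. Define $Y$ by $\theta Y=\sum_{j<r}\rho_jY_j$ and $Y(\beta)=\lambda^{(\gamma)}$. Put
$$\Psi_\gamma\bigl(Q,(P_j)\bigr)=YQ+\sum_{j=0}^{r-1}Y_jP_j.$$
We have $\theta Y_j=-xY_j+Y_{j-1}$ with $Y_{-1}=0$. The two identities follow at once.

To prove injectivity, embed $K$ in $\C$. The germs $Y,Y_j$ continue along every path that avoids $0,\alpha_1,\dots,\alpha_m$. Choose $i$ such that the polynomial $w(X)=\sum_{j<r}\lambda_{i,j+1}X^j/j!$ is non-zero. Since $\log(\alpha_i/\beta)$ has infinitely many determinations, we can approach $\alpha_i$ along a path for which $w(\log(\alpha_i/\beta))\ne0$. On this branch the $Y_j$ are holomorphic at $\alpha_i$, while $dY/dz$ has the non-zero residue $(\alpha_i/\beta)^{-x}w(\log(\alpha_i/\beta))$. A small loop around $\alpha_i$ therefore fixes the $Y_j$ and adds a non-zero constant to $Y$. So $\Psi_\gamma(Q,(P_j))=0$ forces $Q=0$. Then every $P_j$ vanishes, because $\log z$ is transcendental over $\C(z)$.
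\end{proof}

\begin{lemma}\label{divide}
Let $W\ne0$ be a $\nabla$-stable $K(z^q)$-subspace of $K(z)^{r+1}$, with a basis $u_1,\dots,u_k\in K[z]^{r+1}$. Suppose that all the $\Psi_\gamma(u_i)$ vanish at $\beta_\gamma$. Then some non-trivial $K$-linear combination of the $u_i$ is divisible by $z^q-\beta_\gamma^q$ in $K[z]^{r+1}$.
\end{lemma}

\begin{proof}
Suppose not. Then the coordinate matrix of the $u_i$ in a $K[z^q]$-basis of $K[z]^{r+1}$ has a $k\times k$ minor which does not vanish at $\beta_\gamma$. The vector $\Pi\nabla u_i$ lies in $W\cap K[z]^{r+1}$, and $\Pi(\beta_\gamma)\ne0$. By Cramer's rule, $\nabla u_i=\sum_jc_{ij}u_j$ with $c_{ij}\in K(z^q)$ regular at $\beta_\gamma$. Hence $\theta\Psi_\gamma(u_i)=\sum_jc_{ij}\Psi_\gamma(u_j)$. The point $\beta_\gamma\neq0$ is an ordinary point of this system, so a solution which vanishes there is zero. This contradicts the injectivity of $\Psi_\gamma$.
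\end{proof}

\subsection{Second step}

\begin{proof}[Proof of Proposition~$\ref{zero}$]
By Lemma~\ref{deriv}, $\nabla^ju(Q)=u(\theta^jQ)$ for $j\le T$. By Lemma~\ref{horizontal}, the hypothesis says that $\Psi_\gamma(u(Q))$ has order at least $T$ at $\beta_\gamma$ for every $\gamma$.

Let $W$ be the $K(z^q)$-span of the $\nabla^ju(Q)$, $j\ge0$, and let $k\le M$ be its dimension. Since $\theta$ preserves $K(z^q)$, the space $W$ is $\nabla$-stable and the vectors $u(\theta^jQ)$, $0\le j<k$, form a basis of it.

Call a basis $u_1,\dots,u_k$ of $W$ \emph{good} if it lies in $u(\cK(N,T-M))$. Its \emph{order at $\gamma$} is the least order of the $\Psi_\gamma(u_i)$ at $\beta_\gamma$. By Lemma~\ref{spaces} $(i)$ the basis above is good, and its order at every $\gamma$ exceeds $T-M$.

Take a good basis with positive order at $\gamma$. Lemma~\ref{divide} gives $c_1,\dots,c_k\in K$, with $c_1\ne0$ say, such that
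$$u'=\frac{c_1u_1+\cdots+c_ku_k}{z^q-\beta_\gamma^q}\in K[z]^{r+1}.$$
By \eqref{period}, $z^q-\beta_\gamma^q$ is coprime to $\Pi$. So $u',u_2,\dots,u_k$ is again a good basis, by Lemma~\ref{spaces} $(ii)$. Its order at $\gamma$ has dropped by at most one. Its order at the other indices has not dropped, since the $\beta_\gamma^q$ are distinct. The $K[z^q]$-module spanned by the new basis contains the one spanned by the old basis, and $u'$ does not belong to the latter.

We can thus perform this operation $T-M$ times for each $\gamma$. Each vector $u'$ produced lies outside a module which contains $u(Q)$ and all the earlier ones. Together with $u(Q)$, they are therefore $g(T-M)+1$ elements of $u(\cK(N,T-M))$ which are linearly independent over $K$. Finally, Lemma~\ref{spaces} $(i)$ gives $\dim\cK(N,T)\ge g(T-M)+1-mM$.
\end{proof}

\subsection{Last step}\label{last}

Fix a real number $\sigma>0$ and put
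\begin{equation}\label{Delta}
\Delta=m\sigma+\frac{q(r+g\sigma)}{L}.
\end{equation}
For large $n$ put
$$T=\lfloor\sigma n\rfloor,\qquad D=\lfloor\Delta n\rfloor,\qquad d=gT-(g+m)M>0.$$
Choose $N$ by Lemma~\ref{spaces} $(iii)$, and put $\cK=\cK(N,T)$ and $N'=N-L\nu T$. Using \eqref{expo}, we have
\begin{equation}\label{sizes}
\dim\cK=d,\qquad d\le N'\le rn+d\le(r+g\sigma)n,\qquad N\le\frac{L\Delta}{q}\,n,\qquad e_N\le D.
\end{equation}
By \eqref{mult}, the multiples of $\Pi^T$ in $\cP_N$ form a space $\mathcal{E}\supset\cK$ with basis $Q_c=z^{e_c}\Pi^T$ $(1\le c\le N')$.

We consider two kinds of linear forms on $K[z]$:
\begin{align*}
&\text{\emph{moment forms}}&&Q\longmapsto\varphi_j(t^kQ(t))&&(0\le j<r,\ 0\le k<n),\\
&\text{\emph{evaluation forms}}&&Q\longmapsto\ell_\gamma\bigl(\tbinom{\theta}{j}Q\bigr)&&(1\le\gamma\le g,\ 0\le j<T).
\end{align*}
Here $\binom{\theta}{j}z^e=\binom{e}{j}z^e$. Choose $N'-d$ moment forms which cut out $\cK$ in $\mathcal{E}$. By Proposition~\ref{zero} and the choice of $d$, the evaluation forms have no common zero in $\cK\setminus\{0\}$. So we can choose $d$ of them which are linearly independent on $\cK$. Let $d_\gamma$ be the number of those with index $\gamma$. Then
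\begin{equation}\label{dgamma}
T-(g+m)M\le d_\gamma\le T.
\end{equation}
The $N'$ chosen forms $\phi_1,\dots,\phi_{N'}$ are linearly independent on $\mathcal{E}$. Hence
\begin{equation}\label{Theta}
\Theta:=\det\bigl(\phi_l(Q_c)\bigr)_{1\le l,c\le N'}\in K\setminus\{0\}.
\end{equation}

\section{Estimates}\label{est}

We keep the notations of Subsection~\ref{last}, and write $\bl=(\lambda^{(\gamma)},\lambda_{i,s})\in K^{g+rm}$. All error terms refer to $n\to\infty$ and are uniform in $\bl$. We begin with a classical estimate for
$$\delta(e,n)=\mathrm{lcm}\{bk+a\ :\ e<k\le e+n\}.$$

\begin{lemma}\label{lcm}
Uniformly for $0\le e\le D$, we have
$$\log\delta(e,n)\le\bigl(\kappa+1+\log(1+\Delta)\bigr)n+o(n),\qquad\log\delta(0,D)\le\kappa\Delta n+o(n).$$
\end{lemma}

\begin{proof}
The primes $p\le n$ contribute at most $(b(e+n+1))^{\pi(n)}$ to $\delta(e,n)$. The contribution of the primes $p>n$ divides the product of the $n$ numbers $bk+a$, which is at most $b^nn!\binom{e+n+1}{n}$. This product is also divisible by the part of $n!$ prime to $b$, which is at least $n!\prod_{p\mid b}p^{-n/(p-1)}$. Hence, for all $e\ge0$ and $n\ge1$,
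$$\log\delta(e,n)\le\pi(n)\log\bigl(b(e+n+1)\bigr)+n\log\mu(x)+\log\binom{e+n+1}{n}.$$
The last term is at most $n+n\log\frac{e+n+1}{n}$, and it equals $\log(n+1)$ if $e=0$. Both assertions now follow from the prime number theorem.
\end{proof}

For each $\gamma$ let $S_\gamma$ be admissible for $\beta_\gamma$, with associated quantities $\Lambda_\gamma,\eta_\gamma$. This implies $\Pi(\beta_\gamma)\ne0$. Put $A_v=\|\ba\|_v$ and
$$\xi_{\gamma,v}=\begin{cases}n\log\bigl(A_v/|\beta_\gamma|_v\bigr)&\text{if }v\in S_\gamma,\\[2pt] D\log\bigl(\|(\ba,\beta_\gamma)\|_v/A_v\bigr)&\text{otherwise.}\end{cases}$$
Then
\begin{equation}\label{xi}
\sum_v\xi_{\gamma,v}=D\bigl(\eta_\gamma-\h(\ba)\bigr)-n\Lambda_\gamma.
\end{equation}
We also put
$$\mathfrak{D}=\delta(0,D)^{rd}\prod_{i=1}^N\delta(e_i,n)^r,\qquad \Omega=\sum_{c=1}^{N'}\deg Q_c+\sum(k+1),$$
where the last sum runs over the chosen moment forms. By \eqref{sizes}, $\Omega\le dD+rn(D+n)$. The product in $\mathfrak{D}$ has only $N\le L\Delta n/q$ factors. This is where lacunarity is used.

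\begin{lemma}\label{local}
Assume that
\begin{equation}\label{small}
\bigl|\lambda^{(\gamma)}+f_0(\beta_\gamma)\bigr|_v\le\|\bl\|_v\Bigl(\frac{A_v}{|\beta_\gamma|_v}\Bigr)^{(\Delta+1)n}\qquad\text{for all $\gamma$ and all }v\in S_\gamma.
\end{equation}
Then, for every place $v$,
$$\log|\Theta|_v\le N'\log\|\bl\|_v+\Omega\log A_v+\sum_\gamma d_\gamma\xi_{\gamma,v}+E_v+O(n\log n),$$
where
$$E_v=\begin{cases}\varepsilon_v\bigl(N'\nu T\log2+dT(1+\log(D/T))\bigr)&\text{if }v\mid\infty,\\[2pt]-\log|\mathfrak{D}|_v&\text{if }v\nmid\infty.\end{cases}$$
The error term is absent at the finite places outside $\bigcup_\gamma S_\gamma$.
\end{lemma}

\begin{proof}
We first modify the evaluation forms for which $v\in S_\gamma$. Put $\omega=\lambda^{(\gamma)}+f_0(\beta_\gamma)\in K_v$. By \eqref{PR}, with $Q^*=\binom{\theta}{j}Q$, we have in $K_v$
$$\ell_\gamma(Q^*)=\omega\,Q^*(\beta_\gamma)-\sum_{k=0}^\infty\frac{\varphi_0(t^kQ^*(t))}{\beta_\gamma^{k+1}}.$$
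By Lemma~\ref{spaces} $(i)$, the terms with $k<n$ vanish for $Q\in\cK$. On $\mathcal{E}$ they are therefore linear combinations of the chosen moment forms, and we may delete them without changing $\Theta$. We still write $\phi_l$ for the modified forms.

Next we bound $\phi_l(z^e)$ for $e\le D$. We omit factors $n^{O(1)}$, which occur only if $v\mid\infty$ or $v\in\bigcup S_\gamma$. Note that $\binom ej\le J:=\exp\bigl(T(1+\log(D/T))\bigr)$ for $j\le T$.

A moment form takes the value $\varphi_j(t^{k+e})$. Its absolute value is at most $\|\bl\|_vA_v^{e+k+1}$, times $|\delta(e,n)|_v^{-r}$ if $v\nmid\infty$.

An evaluation form takes the value
$$\binom ej\Bigl(\lambda^{(\gamma)}\beta_\gamma^e+\sum_{k<e}\varphi_0(t^k)\beta_\gamma^{e-1-k}\Bigr)\qquad\text{or}\qquad\binom ej\Bigl(\omega\beta_\gamma^e-\sum_{k\ge n}\frac{\varphi_0(t^{k+e})}{\beta_\gamma^{k+1}}\Bigr),$$
according as $v\notin S_\gamma$ or $v\in S_\gamma$. In the second case we use \eqref{small}, the inequality $e\le\Delta n$, and the bound $|\varphi_0(t^k)|_v\le rm\,(b(k+2))^r\|\bl\|_vA_v^{k+1}$. In both cases the absolute value is at most $\|\bl\|_vA_v^e\exp(\xi_{\gamma,v})$, times $J^{\varepsilon_v}$ if $v\mid\infty$ and times $|\delta(0,D)|_v^{-r}$ if $v\nmid\infty$.

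Now write $Q_c=\sum_{i=1}^N\tau_{i,c}z^{e_i}$. Since $\Pi^T$ is a product of $\nu T$ factors $z^q-\alpha^q$ with $|\alpha|_v\le A_v$, we have $|\tau_{i,c}|_v\le A_v^{\deg Q_c-e_i}$, times $2^{\varepsilon_v\nu T}$ if $v\mid\infty$. By the Cauchy--Binet formula, $\Theta$ is a sum of at most $N^{2N}$ terms
$$\pm\prod_{c=1}^{N'}\phi_{l(c)}\bigl(z^{e_{i(c)}}\bigr)\,\tau_{i(c),c},$$
where $c\mapsto l(c)$ is a permutation and $c\mapsto i(c)$ is \emph{injective}. In each term the exponents of $A_v$ add up to $\Omega$. By injectivity, each factor $|\delta(e_i,n)|_v^{-r}$ occurs at most once. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We prove a more precise statement. Let $\overline\Lambda$ and $\overline\eta$ be the averages of the $\Lambda_\gamma$ and of the $\eta_\gamma$. With $\Delta$ as in \eqref{Delta}, put
\begin{align*}
V=\overline\Lambda&-\Delta\,\overline\eta-\frac{r(\Delta+1)}{g\sigma}\,\h(\ba)-r\kappa\Delta-\frac rg\Bigl(L\nu+\frac r\sigma+g\Bigr)\bigl(\kappa+1+\log(1+\Delta)\bigr)\\
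&-\nu\Bigl(\frac rg+\sigma\Bigr)\log2-\sigma\Bigl(1+\log\frac\Delta\sigma\Bigr).
\end{align*}

\begin{theorem}\label{precise}
Let $\beta_1,\dots,\beta_g\in K^\times$ have pairwise distinct $q$-th powers, and let $S_\gamma$ be admissible for $\beta_\gamma$. Let $\sigma>0$ and an integer $1\le L\le q$ be such that $V>0$, and let $0<\varepsilon<V$. There exists $n_0$ with the following property. Let $\bl\in K^{g+rm}$, with the $\lambda_{i,s}$ not all zero, and let $n\ge n_0$ be an integer such that
$$(V-\varepsilon)\,n\ge\Bigl(1+\frac r{g\sigma}\Bigr)\h(\bl).$$
Then, for some $\gamma$ and some $v\in S_\gamma$,
$$\Bigl|\lambda^{(\gamma)}+\sum_{i=1}^m\sum_{s=1}^r\lambda_{i,s}\Phi_s(x,\alpha_i/\beta_\gamma)\Bigr|_v>\|\bl\|_v\Bigl(\frac{\|\ba\|_v}{|\beta_\gamma|_v}\Bigr)^{(\Delta+1)n}.$$
In particular, these linear forms do not all vanish.
\end{theorem}

\begin{proof}
Otherwise \eqref{small} holds. By \eqref{Theta} and the product formula, $\sum_v\log|\Theta|_v=0$. We sum the bounds of Lemma~\ref{local}, and use \eqref{xi} and the bound for $\Omega$. This gives
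\begin{align*}
0\le{}&N'\h(\bl)+rn(D+n)\h(\ba)+\sum_\gamma d_\gamma(D\eta_\gamma-n\Lambda_\gamma)+\log\mathfrak{D}\\
&+N'\nu T\log2+dT\Bigl(1+\log\frac DT\Bigr)+O(n\log n).
\end{align*}
We have $L\Delta/q=\sigma(L\nu+r/\sigma+g)$. So Lemma~\ref{lcm} and \eqref{sizes} yield
$$\frac{\log\mathfrak{D}}{g\sigma n^2}\le r\kappa\Delta+\frac rg\Bigl(L\nu+\frac r\sigma+g\Bigr)\bigl(\kappa+1+\log(1+\Delta)\bigr)+o(1).$$
Moreover $N'\h(\bl)\le(r+g\sigma)n\,\h(\bl)\le g\sigma n^2(V-\varepsilon)$, and $d_\gamma=\sigma n+O(1)$ by \eqref{dgamma}. Dividing by $g\sigma n^2$, we obtain $0\le(V-\varepsilon)-V+o(1)$. This is false for large $n$.
\end{proof}

For $g=1$ and a single place, Theorem~\ref{precise} is a linear independence measure with exponent $(1+r/\sigma)(\Delta+1)\Lambda/(V-\varepsilon)$.

\begin{proof}[End of the proof of Theorem~$\ref{main}$]
Take $g=1$, $\sigma=y/m$ and $L=\lceil rq/y\rceil$. Since $r\le y\le rm$, we have $1\le L\le q$, $\sigma\le r$ and $r/\sigma\le m$. Each of $m\sigma$, $qr/L$ and $q\sigma/L$ is at most $y$, so $\Delta\le3y$. It follows that
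$$\frac{r(\Delta+1)}{\sigma}\le4rm,\qquad L\nu+\frac r\sigma+1\le\frac{2rm}{y}+2\nu.$$
As $\kappa\ge1$ and $2+\log4<\log30$, we have $\kappa+1+\log(1+\Delta)\le\kappa\log(30y)$. Finally,
$$r\kappa\Delta+\sigma\Bigl(1+\log\frac\Delta\sigma\Bigr)\le r\kappa\Delta+\Delta\le6r\kappa y,\qquad\nu(r+\sigma)\log2\le r\kappa\nu\log(30y).$$
So the hypothesis of Theorem~\ref{main} implies $V>0$. In a non-trivial relation the $\lambda_{i,s}$ cannot all vanish, and Theorem~\ref{precise} excludes such a relation.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{few}$]
We use the setting of the proof of Corollary~\ref{cyclo} $(ii)$, where $\nu=\kappa=1$ and $\h(\ba)=\eta=0$. Put $y=X/(10r)\ge r$, $\sigma=y/q$ and $L=\lceil rq/y\rceil\le q$.

Suppose that \eqref{series} is rational for $g$ distinct integers $B\ge\exp X$, where $1\le g\le L$. Theorem~\ref{precise} forces $V\le0$. Here $\overline\Lambda\ge X$, $\Delta\le3y$ and $L+r/\sigma+g\le3L$. Hence
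$$X\le2r\Delta+\sigma+\frac rg+\frac{3rL}{g}\bigl(2+\log(4y)\bigr)\le\frac{7X}{10}+\frac{rL}{g}(7+3\log X).$$
As $X\ge200$, we have $7+3\log X\le4.5\log X$. Therefore $g\le15rL(\log X)/X$.

Since $X\ge200r^2$, we have $X/\log X\ge30r$. Thus $g\le L/2$. In particular $g=L$ is impossible, so the total number of such integers is less than $L$. We may assume it is positive and take it as $g$. From $L\le10r^2q/X+1$ we obtain $g\le150r^3q(\log X)/X^2+\frac12$, and $\frac12\le g/2$ gives the result.
\end{proof}

\subsection{Comparison with the main result of \cite{DHK}}

For arbitrary points, compare Remark~\ref{arbitrary} with \eqref{old}. The term $br^2m$ is replaced by $O(\kappa(r^2+rm\log2r))$, where $\kappa\le1+2\log b$. The coefficient of $\eta$ no longer depends on $m$. Since $\h(\ba)\le\eta$, our height terms are at most $7rm\,\eta$. So our threshold never exceeds an absolute multiple of \eqref{old}, and its constant term has smaller order when $r$ and $m$ both grow. For small $r$ and $m$, in particular for $m=1$, the explicit constructions of \cite{DHK,Ha} give better numerical constants.

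In Corollary~\ref{cyclo} $(i)$, condition \eqref{old} requires $k\log p>(r^2+r\log2)\,q$. For fixed $r$ and $q\to\infty$, take $g=1$, $\sigma=\sqrt{r\log q/(2q)}$ and $L=\lceil r/\sigma\rceil$ in Theorem~\ref{precise}. This shows that $C(r,q)$ may be replaced by
$$\bigl(2\sqrt2+o(1)\bigr)\,r^{3/2}\sqrt{q\log q}.$$
The exponent $1/2$ is the limit of Theorem~\ref{precise} for $g=1$. Indeed $V\le\Lambda-r\Delta-r^2/\sigma$ and $\Delta\ge m\sigma$, so $V>0$ requires $\Lambda>2r^{3/2}\sqrt m$.

\section{Examples of Theorem~\ref{main}}\label{ex}

\begin{example}
Let $r=2$ and let $q$ be a power of $10$. There is only one place of $K=\Q(\zeta_q)$ above $2$, because $2$ is a primitive root modulo every power of $5$. Consider the $2q+1$ dyadic numbers
$$1,\quad\Li_1(2^k\zeta),\quad\Li_2(2^k\zeta)\qquad(\zeta^q=1).$$
By Theorem~\ref{precise} with $g=1$, they are linearly independent over $K$ when $k\log2$ is at least the entry in the fifth column below. Condition \eqref{old} requires $k\log2$ to exceed the entry in the last column.
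$$\begin{array}{|c|c|c|c|r|r|}\hline
q&\sigma&L&\Delta&\text{Theorem \ref{precise}}&\text{condition \eqref{old}}\\\hline
10^2&1/3&6&650/9&312&538\\
10^4&1/25&50&808&3375&53862\\
10^6&1/200&400&20025/2&37988&5386294\\\hline
\end{array}$$
The fifth column also gives thresholds for $\log|B|$ in Corollary~\ref{cyclo} $(ii)$.
\end{example}

\begin{example}
No sublinear criterion of the form of Theorem~\ref{main} can hold for all sets of points. Let $k,B\ge2$ be integers and $\beta=B$. Let $\ba$ consist of the $k$-th roots of $B$ and the $(k-1)$-th roots of unity, so that $m=2k-1$. Let $S$ be the set of archimedean places of $K=\Q(\ba)$. At every $v\in S$ we have the relation
$$\sum_{\alpha^k=B}\Li_1(\alpha/B)=\Li_1(B^{1-k})=\sum_{\alpha^{k-1}=1}\Li_1(\alpha/B).$$
On the other hand,
$$\eta=\h(\ba)=\frac{\log B}{k},\qquad\Lambda=\frac{m-1}{2}\,\h(\ba).$$
Let $B\to\infty$. We see that in any criterion of the form $\Lambda>c\,\eta+c'\,\h(\ba)+c''$, with $c,c',c''$ depending only on $r$ and $m$, one must have $c+c'\ge(m-1)/2$. For fixed $r$, the order in $m$ of the height terms in Theorem~\ref{main} is therefore best possible.
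\end{example}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, {\it $G$-functions and Geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{Ba} A.~Baker, {\it Transcendental Number Theory}, Cambridge Univ. Press, 1975.

\bibitem{Bo} E.~Bombieri, {\it On $G$-functions}, In: Recent progress in analytic number theory, Vol.~2 (Durham, 1979), Academic Press, 1981, 1--67.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, {\it The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, {\it Applications of Pad\'e approximations to diophantine inequalities in values of $G$-functions}, Lecture Notes in Math. \textbf{1135} (1985), 9--51.

\bibitem{DHK1} S.~David, N.~Hirata-Kohno and M.~Kawashima, {\it Can polylogarithms at algebraic points be linearly independent?}, Mosc. J. Comb. Number Theory \textbf{9} (2020), 389--406.

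\bibitem{DHK} S.~David, N.~Hirata-Kohno and M.~Kawashima, {\it Linear forms in polylogarithms}, arXiv:2010.09167.

\bibitem{DHK3} S.~David, N.~Hirata-Kohno and M.~Kawashima, {\it Linear independence criteria for generalized polylogarithms with distinct shifts}, arXiv:2202.13931.

\bibitem{Fa} A.~Fauzan, {\it $\zeta(5)$ is irrational}, preprint (2026), doi:10.5281/zenodo.22826419.

\bibitem{Ha} M.~Hata, {\it On the linear independence of the values of polylogarithmic functions}, J. Math. Pures Appl. \textbf{69} (1990), 133--173.

\bibitem{Ka} M.~Kawashima, {\it Linear independence of periods related to polylogarithms}, arXiv:2605.17756.

\bibitem{La} M.~Laurent, {\it Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Mi} L.~Mistiaen, {\it Linear independence of values of polylogarithms with periodic coefficients, outside the disk of convergence}, arXiv:2610.09774.

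\bibitem{N} E.~M.~Niki\v{s}in, {\it Irrationality of values of functions $F(x,s)$}, Mat. Sb. \textbf{109} (1979), 410--417; English translation in Math. USSR-Sb. \textbf{37} (1980), 381--388.

\bibitem{Orr} M.~Orr, {\it Explicit height bounds for $G$-functions and unlikely intersections with lines in tori}, arXiv:2607.09565.

\bibitem{RT} G.~Rhin and P.~Toffin, {\it Approximants de Pad\'e simultan\'es de logarithmes}, J. Number Theory \textbf{24} (1986), 284--297.

\bibitem{Sh} A.~B.~Shidlovskii, {\it Transcendental Numbers}, de Gruyter Studies in Mathematics \textbf{12}, de Gruyter, 1989.

\bibitem{TZ} H.~Tan and Y.~Zhang, {\it Uniform cubic bounds for irrational values of the dilogarithm}, arXiv:2611.01066.

\end{thebibliography}

\end{document}
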